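\documentclass[12pt]{article}
\usepackage[a4paper,total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbf R}
\newcommand{\Pol}{\mathcal P}

\title{Winding numbers and frequency maps:\\ from ellipsoidal billiards to Liouville metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dragovi\'c and Radnovi\'c proved that the winding numbers of the billiard within an ellipsoid in $\R^d$ decrease, and that its frequency map is injective for each type of caustics. Both theorems are extended to Liouville metrics, which depend on an arbitrary function of one variable, the profile. For every strictly monotone profile, the frequency map is a diffeomorphism for each type. This covers the geodesic flow on an ellipsoid of any dimension. For $d\ge3$ we determine exactly which profiles give injectivity for all values of the remaining parameters. Monotonicity is then necessary, while for $d=2$ it is not. We also obtain a necessary and sufficient condition for injectivity for an individual metric, stronger inequalities between the winding numbers, and the signature of the Hessian in action variables. Billiards with an elastic force, and billiards in a class of domains bounded by several confocal quadrics, are treated as well.
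\end{abstract}

\section{Introduction}

This paper asks for which separable systems the frequencies of a trajectory determine its caustics. For the billiard within an ellipsoid, the answer came from the theory of extremal polynomials. We show that the phenomenon has a more elementary and much more general cause: the monotonicity of one function which enters the metric.

\subsection{Frequencies of ellipsoidal billiards}

A generic billiard trajectory within an ellipsoid in $\R^d$ touches $d-1$ confocal quadrics, its caustics. Each of its $d$ elliptic coordinates oscillates with a certain frequency. If the trajectory is periodic, the numbers of oscillations $m_0,\dots,m_{d-1}$ are its winding numbers. The frequency map sends the caustics to the ratios of the frequencies. Its domain has $2^{d-1}$ components, one for each type of caustics.

Casas and Ram\'irez-Ros \cite{CR} conjectured that this map is everywhere non-degenerate and that $m_0>\dots>m_{d-1}$; see also \cite{RR}. Dragovi\'c and Radnovi\'c \cite{DR} obtained both statements, and showed that the frequency map is injective on each component. Their approach, developed further in \cite{DR2,DS}, rests on Pell's equation and on harmonic measures of systems of intervals. These tools are tied to the particular form of the metric.

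\subsection{Geodesics on ellipsoids and Liouville metrics}

Less is known about other systems which separate in elliptic coordinates. For the geodesic flow on an ellipsoid, Kn\"orrer \cite{Kn} proved non-degeneracy almost everywhere; see also \cite{GZ}. Popov and Topalov \cite{PT} raised the question of non-degeneracy for Liouville billiard tables. They proved it on a dense subset of two of the four components, for analytic three-dimensional tables of classical type whose boundary has a non-closed geodesic.

These systems are described by one formula, \eqref{eq:metric} below. It contains parameters $a_0<\dots<a_d$ and a function $\psi$ on $[a_0,a_d]$, which we call the profile. Itoh and Kiyohara \cite{IK} studied conjugate loci of such metrics under sign conditions on derivatives of the profile. Both the billiard within an ellipsoid and the geodesic flow on it have $\psi(x)=\sqrt x$.

\subsection{An overview of the results}

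Call a profile \emph{admissible} if it is monotone and, for at least one of the endpoints $a_0,a_d$, it is not constant in any neighbourhood of that endpoint. Our main result, Theorems \ref{th:main} and \ref{th:sharp}, reads as follows.

\begin{quote}
\emph{For an admissible profile, the frequency map is a diffeomorphism of each component onto its image. Conversely, if $d\ge3$ and the frequency map is injective on each component for all $a_1,\dots,a_{d-1}$, then the profile is admissible.}
\end{quote}

The injectivity theorem of \cite{DR} is the case $\psi=\sqrt x$, $a_0=0$. The case $\psi=\sqrt x$, $a_0>0$ says that the frequency map of the geodesic flow on an ellipsoid is non-degenerate for all non-degenerate caustics and injective for each type. We have not found this in the literature for general $d$. As in \cite{DR}, the parameters $a_i$ are distinct and the caustics are non-degenerate throughout. The results of \cite{DR} are not used in the proofs.

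Section \ref{sec:setting} introduces the metrics and their frequencies. Section \ref{sec:periods} contains the tools, the principal one being formula \eqref{eq:twist}. In Section \ref{sec:winding} we prove inequalities which strengthen the monotonicity of the winding numbers, already for the Euclidean billiard. Section \ref{sec:freq} begins with a criterion for injectivity which is valid for every profile. It then gives the main result, shows that its converse part fails for $d=2$, and discusses the image of the frequency map. Section \ref{sec:further} deals with several reflecting quadrics and with an elastic force. Section \ref{sec:three} illustrates the results in dimension three.

\section{Liouville metrics and their frequencies}\label{sec:setting}

\subsection{Profiles. Caustics. Types.}

Let $d\ge2$, $a_0<\dots<a_d$ and $A(x)=\prod_{i=0}^d(x-a_i)$. A \emph{profile} is a continuous function $\psi$ on $[a_0,a_d]$ which is positive and $C^\infty$ on $(a_0,a_d)$. On the box $a_j<\lambda_j<a_{j+1}$, $0\le j\le d-1$, consider the \emph{Liouville metric}
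\begin{equation}\label{eq:metric}
ds^2=-\frac14\sum_{j=0}^{d-1}\frac{\psi^2(\lambda_j)\,\Pi_j}{A(\lambda_j)}\,d\lambda_j^2,
\qquad \Pi_j=\prod_{i\ne j}(\lambda_j-\lambda_i).
\end{equation}
Trajectories are its unit speed geodesics, reflected at the walls of the box. In the examples, the $\lambda_j$ are elliptic coordinates, and each wall corresponds either to a hyperplane of symmetry or to the boundary of a billiard table.

\begin{example}\label{ex:profiles}
The classical expression of the Euclidean metric in elliptic coordinates gives the following.
\begin{itemize}
\item[(a)] The billiard within $\sum_{i=1}^d x_i^2/a_i=1$ has $a_0=0$ and $\psi^2=x$.
\item[(b)] The geodesic flow on $\sum_{i=0}^d x_i^2/a_i=1$ has $a_0>0$ and $\psi^2=x$.
\item[(c)] On the ellipsoid (b), take the billiard in a cap $\lambda_0\ge\beta$, where $a_0<\beta<a_1$. Then $\beta$ replaces $a_0$ in $A$, and $\psi^2=x(x-\beta)/(x-a_0)$.
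\item[(d)] For a cap $\lambda_{d-1}\le\beta$, where $a_{d-1}<\beta<a_d$, the number $\beta$ replaces $a_d$ in $A$, and $\psi^2=x(\beta-x)/(a_d-x)$.
\end{itemize}
A constant profile gives the round sphere.
\end{example}

The Hamilton--Jacobi equation of \eqref{eq:metric} separates. Along a trajectory, the momenta satisfy
\begin{equation}\label{eq:sep}
-4A(\lambda_j)\,p_j^2=\psi^2(\lambda_j)\,U(\lambda_j),
\qquad U(x)=\prod_{k=1}^{d-1}(x-\alpha_k),
\end{equation}
where the constants $\alpha_k$ are the parameters of the caustics. The values $A(\lambda_j)$ alternate in sign, so $\lambda_{k-1}\le\alpha_k\le\lambda_k$. The caustics are \emph{non-degenerate} if $AU$ has simple roots $b_0<\dots<b_{2d-1}$. Then, as in \cite{Au},
$$
b_0=a_0,\qquad \{b_{2k-1},b_{2k}\}=\{a_k,\alpha_k\}\quad(1\le k\le d-1),\qquad b_{2d-1}=a_d,
$$
and $\lambda_j$ moves back and forth between the ends of $E_j=[b_{2j},b_{2j+1}]$.

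The \emph{type} of the caustics is the vector $\sigma$ with $\sigma_k=\operatorname{sign}(\alpha_k-a_k)$. The non-degenerate caustics of type $\sigma$ form an open convex set $\Lambda_\sigma$, on which we use the coordinates
$$
t_k=|\alpha_k-a_k|=b_{2k}-b_{2k-1}.
$$
Inequalities between vectors are understood componentwise. If $t\in\Lambda_\sigma$ and $0<t'\le t$, then $t'\in\Lambda_\sigma$.

\subsection{Frequencies. Winding numbers.}

Let $\Pol$ be the space of real polynomials of degree at most $d-1$, and let $[q]$ be the coefficient of $x^{d-1}$ in $q\in\Pol$. Put
\begin{equation}\label{eq:L}
y(x)=(-1)^{d-1-j}\Big(-\prod_{i=0}^{2d-1}(x-b_i)\Big)^{1/2}\ \text{ on } E_j,
\qquad
L_j(f)=\int_{E_j}\frac{f\,w}{y}\,dx,
\end{equation}
where for now $w=\psi$. Hamilton's equations and \eqref{eq:sep} give
\begin{equation}\label{eq:motion}
\frac{w(\lambda_j)\,|\dot\lambda_j|}{2y(\lambda_j)}=\frac1{\Pi_j}.
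\end{equation}
By Lagrange interpolation, $\sum_j q(\lambda_j)/\Pi_j=[q]$. Hence, if $\lambda_j$ makes $n_j$ full oscillations in time $T$, then $\sum_j n_jL_j(q)=T[q]+O(1)$. The functionals $L_j$ are independent on $\Pol$ by Lemma \ref{lem:basis} below. So the \emph{frequencies} $\nu_j=\lim n_j/T$ exist and are determined by
\begin{equation}\label{eq:freq}
\sum_{j=0}^{d-1}\nu_jL_j(q)=[q],\qquad q\in\Pol.
\end{equation}
A closed trajectory of length $T$ has the \emph{winding numbers} $m_j=T\nu_j$. The \emph{frequency map} is
$$
F=(\ell_1,\dots,\ell_{d-1}):\Lambda_\sigma\to\R^{d-1},
\qquad \ell_k=\log\frac{\nu_{k-1}}{\nu_k}.
$$
The maps of \cite{CR,DR} record the ratios $\nu_j/\nu_0$, so they differ from $F$ only by a change of coordinates in the target.

\section{Weighted periods on systems of $d$ intervals}\label{sec:periods}

In this section $b_0<\dots<b_{2d-1}$ are arbitrary. The weight $w$ is bounded, non-negative and piecewise continuous, with a positive integral over each $E_j$. We keep \eqref{eq:L} and \eqref{eq:freq}, and denote the closed gaps by
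$$
G_0=(-\infty,b_0],\qquad G_k=[b_{2k-1},b_{2k}]\quad(1\le k\le d-1),\qquad G_d=[b_{2d-1},\infty).
$$
Integrating $q\prod(x-b_i)^{-1/2}$ over a large circle and contracting the circle onto the intervals, we get
\begin{equation}\label{eq:res}
\sum_j\int_{E_j}\frac{q}{y}\,dx=\pi[q],\qquad q\in\Pol.
\end{equation}
The choice of signs in \eqref{eq:L} gives the following \emph{sign rule}: if $z_i\in E_i$ for all $i\ne j$, then $\prod_{i\ne j}(x-z_i)/y$ is positive inside $E_j$.

\subsection{The dual basis}

\begin{lemma}\label{lem:basis}
The $L_j$ form a basis of the dual of $\Pol$, and the solution of \eqref{eq:freq} is positive. There are monic polynomials $e_j$ of degree $d-1$ with $\nu_iL_i(e_j)=\delta_{ij}$, and $e_j$ has one zero inside each $E_i$, $i\ne j$. Put $e_{-1}=e_d=0$ and $q_k=e_k-e_{k-1}$ for $0\le k\le d$. Then
\begin{equation}\label{eq:signq}
(-1)^{d-m}q_k>0\quad\text{on }G_m,\quad\text{whenever } k\ne m.
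\end{equation}
\end{lemma}

\begin{proof}
If $L_i(q)=0$, then $q$ has a zero inside $E_i$. So only $q=0$ is annihilated by all $L_i$. A non-zero $e_j\in\Pol$ annihilated by all $L_i$, $i\ne j$, has $d-1$ zeros, and we take it monic. By the sign rule $L_j(e_j)>0$, and \eqref{eq:freq} gives $\nu_jL_j(e_j)=1$. Thus $\nu_j>0$.

Let $1\le k\le d-1$. Then $\deg q_k\le d-2$, and $q_k$ has a zero inside each $E_i$ with $i\ne k-1,k$. Since $L_k(q_k)>0$, it has no other zeros and its leading coefficient is positive. For $m\ne k$, it has $d-m$ or $d-m-2$ zeros to the right of $G_m$, which gives \eqref{eq:signq}. For $q_0=e_0$ and $q_d=-e_{d-1}$, the numbers of such zeros are $d-m$ and $d-m-1$ respectively, which gives \eqref{eq:signq} again.
\end{proof}

We set $\nu_{-1}=\nu_d=1$ and define $\ell_k=\log(\nu_{k-1}/\nu_k)$ for all $0\le k\le d$. Thus $\ell_0+\dots+\ell_d=0$.

\subsection{Variation of an endpoint}

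Let $b$ be an endpoint of $E_j$ lying in $G_m$, and suppose that $w$ is defined and smooth near $b$. We move $b$, while $w$ and the other endpoints stay fixed. For a fixed bounded function $f$,
\begin{equation}\label{eq:diff}
\partial_b\int_{E_i}\frac{f}{y}\,dx=\frac12\int_{E_i}\frac{f}{(x-b)\,y}\,dx.
\end{equation}
This is clear for $i\ne j$. For $i=j$ it holds if $f$ is smooth near $b$ and vanishes at the current position of $b$. Indeed, a cut-off reduces the question to $\int_0^\infty g(b\pm u)u^{-1/2}du$, with $g$ smooth and compactly supported. This integral is smooth in $b$. Where $g(b)=0$, integration by parts shows that its derivative is $\pm\frac12\int_0^\infty g(b\pm u)u^{-3/2}du$. The same cut-off shows that $L_i(q)$ and $\nu_i$ are jointly smooth in those endpoints near which $w$ is smooth.

Define
$$
\kappa=\sum_i\nu_i\,\partial_bL_i(1),\qquad \tau=(-1)^{d-1-j}\kappa .
$$
We call $\tau$ the \emph{twist} at $b$. Let $\partial_t=(-1)^{m-j}\partial_b$ be the derivative in the direction which enlarges $G_m$.

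\begin{lemma}\label{lem:var}
For each fixed $q\in\Pol$,
\begin{equation}\label{eq:var}
\sum_i\nu_i\,\partial_bL_i(q)=-\sum_i(\partial_b\nu_i)L_i(q)=\kappa\,q(b).
\end{equation}
Consequently, $\partial_t\ell_k=-\tau\,|q_k(b)|$ for all $k\ne m$.
\end{lemma}

\begin{proof}
Write $q=q(b)+(x-b)r$, with $\deg r\le d-2$. By \eqref{eq:diff} and \eqref{eq:freq}, the second summand contributes $\frac12\sum\nu_iL_i(r)=0$ to the first sum in \eqref{eq:var}. So that sum equals $\kappa q(b)$. The other equality is the derivative of \eqref{eq:freq}. Taking $q=e_i$ gives $\partial_b\log\nu_i=-\kappa e_i(b)$, hence $\partial_b\ell_k=\kappa q_k(b)$. Now apply \eqref{eq:signq}.
\end{proof}

The next formula is the key step. It compares the weight with a constant on each interval.

\begin{lemma}\label{lem:twist}
Put $z_j=b$. There are points $z_i$ inside $E_i$, $i\ne j$, such that $N=\prod_{i\ne j}(x-z_i)$ satisfies
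\begin{equation}\label{eq:N}
\int_{E_i}\frac{N}{(x-b)\,y}\,dx=0,\qquad i\ne j,
\end{equation}
and
\begin{equation}\label{eq:twist}
2|N(b)|\,\tau=\sum_{i=0}^{d-1}\nu_i\int_{E_i}\big(w(x)-w(z_i)\big)\frac{N(x)}{(x-b)\,y(x)}\,dx .
\end{equation}
The last fraction has the sign of $x-z_i$ inside $E_i$. In particular, $\tau>0$ if $w$ is non-decreasing inside each $E_i$ and is not almost everywhere constant on at least one of them. Likewise, $\tau<0$ in the non-increasing case.
\end{lemma}

\begin{proof}
The $d-1$ linear conditions \eqref{eq:N} have a non-zero solution $N\in\Pol$. It has a zero inside each $E_i$, $i\ne j$, so it can be taken monic of degree $d-1$. Keep $N$ and the numbers $w(z_i)$ fixed while differentiating. By \eqref{eq:diff} and \eqref{eq:N},
$$
\partial_b\int_{E_i}\frac Ny\,dx=0
$$
for $i\ne j$. By \eqref{eq:res}, the sum of these integrals over all $i$ is the constant $\pi$, so the equality holds for $i=j$ too. Therefore \eqref{eq:var} gives
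$$
\kappa N(b)=\sum_i\nu_i\,\partial_b\int_{E_i}\frac{(w-w(z_i))N}{y}\,dx .
$$
Now \eqref{eq:diff} applies to every term. Since $N(b)$ has the sign $(-1)^{d-1-j}$, we obtain \eqref{eq:twist}. Finally, $N/(x-b)=\prod_{i=0}^{d-1}(x-z_i)/(x-b)^2$, and the sign rule gives the remaining statements.
\end{proof}

\subsection{From local to global injectivity}

Diagonal dominance is the standard way to invert the Jacobi matrix of harmonic measures, see \cite[Section 5.6]{Si} and \cite{DR}. The global part of the next lemma is the usual argument for M-functions, compare \cite{Rh}.

\begin{lemma}\label{lem:global}
Let $J$ be a non-empty proper subset of $\{0,\dots,d\}$, and let $\Lambda\subset\R^J$ be open and convex. Let $\ell_0,\dots,\ell_d$ be smooth functions on $\Lambda$ with zero sum, such that
$$
\partial\ell_k/\partial t_m=-\tau_mc_{km}\qquad(m\in J,\ k\ne m),
$$
with continuous $\tau_m$ and positive $c_{km}$. Put $F=(\ell_k)_{k\in J}$.
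\begin{itemize}
\item[(a)] $DF=M\operatorname{diag}(\tau_m)$, with $\det M>0$.
\item[(b)] Suppose $\varepsilon_m\tau_m\ge0$ on $\Lambda$ for some constants $\varepsilon_m=\pm1$. Let $t,t'\in\Lambda$, and let the set $S=\{m\in J:\varepsilon_m(t'_m-t_m)>0\}$ be non-empty. Then $\sum_{k\in S}\ell_k(t')>\sum_{k\in S}\ell_k(t)$, unless all the products $(t'_m-t_m)\tau_m$ vanish on the segment $[t,t']$.
\item[(c)] If no $\tau_m$ has a zero, then $F$ is a diffeomorphism onto its image.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $M_{km}=-c_{km}$ for $k\ne m$, and $M_{mm}=\sum_{k\ne m}c_{km}$. The last sum includes an index outside $J$. So $M$ has a positive diagonal and is strictly diagonally dominant by columns.

(b) Let $\ell_S=\sum_{k\in S}\ell_k=-\sum_{k\notin S}\ell_k$. Both sums are non-empty. By the first one, $\partial\ell_S/\partial t_m$ is a negative multiple of $\tau_m$ for $m\notin S$. By the second one, it is a positive multiple of $\tau_m$ for $m\in S$. Hence the derivative of $\ell_S$ along the segment is a combination of the numbers $|(t'_m-t_m)\tau_m|$ with positive coefficients.

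(c) If $t\ne t'$, then $S$ is non-empty, possibly after exchanging $t$ and $t'$. Apply (b) and (a).
\end{proof}

\section{Inequalities between the winding numbers}\label{sec:winding}

We return to the metric \eqref{eq:metric}. The change $x\mapsto-x$ turns a decreasing profile into an increasing one and reverses the order of the coordinates. Inequalities are therefore stated for increasing profiles only.

\begin{theorem}\label{th:winding}
If $\psi$ is strictly increasing, then every trajectory with non-degenerate caustics satisfies
$$
\nu_{k-1}\psi(b_{2k-1})>\nu_k\psi(b_{2k})\quad(1\le k\le d-1),
\qquad
\nu_{d-1}\psi(a_d)>\nu_0\psi(a_0).
$$
In particular, $\nu_0>\nu_1>\dots>\nu_{d-1}$.
\end{theorem}

\begin{proof}
Let $\hat e_j$ be the polynomials of Lemma \ref{lem:basis} for the weight $1$. By \eqref{eq:res}, all frequencies for that weight equal $1/\pi$, so $\int_{E_i}\hat e_j\,dx/y=\pi\delta_{ij}$.

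Take $q=\hat e_k-\hat e_{k-1}$. As in Lemma \ref{lem:basis}, it has degree $d-2$, a positive leading coefficient, and one zero $z_i$ in each $E_i$, $i\ne k-1,k$. On such an interval $q/y$ has the sign of $x-z_i$, because the two factors missing from the sign rule have equal signs there. Thus
$$
L_i(q)=\int_{E_i}(\psi-\psi(z_i))\frac qy\,dx\ge0 .
$$
On $E_k$ and on $E_{k-1}$, the function $q/y$ has constant sign and the integrals $\pi$ and $-\pi$ respectively. Hence $L_k(q)>\pi\psi(b_{2k})$ and $L_{k-1}(q)>-\pi\psi(b_{2k-1})$. Since $\sum\nu_iL_i(q)=0$, the first inequality follows.

For the second one, take $q=\hat e_0-\hat e_{d-1}$. Its leading coefficient is negative, and on the intervals $E_1,\dots,E_{d-2}$ the two missing factors have opposite signs. So again $L_i(q)\ge0$ on those intervals, while $L_0(q)>\pi\psi(a_0)$ and $L_{d-1}(q)>-\pi\psi(a_d)$.
\end{proof}

\begin{corollary}\label{cor:winding}
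Periodic billiard trajectories within an ellipsoid and closed geodesics on an ellipsoid, with non-degenerate caustics, satisfy
$$
\Big(\frac{m_{k-1}}{m_k}\Big)^2>\max\Big\{\frac{a_k}{\alpha_k},\frac{\alpha_k}{a_k}\Big\}>1,\qquad 1\le k\le d-1.
$$
For closed geodesics, moreover, $m_0/m_{d-1}$ is less than the ratio of the longest axis to the shortest one.
\end{corollary}

\section{Injectivity of the frequency map}\label{sec:freq}

Let $\tau_m$ be the twist at the endpoint $\alpha_m$, regarded as a function on $\Lambda_\sigma$. By Lemma \ref{lem:var}, Lemma \ref{lem:global} applies to the frequency map, with $J=\{1,\dots,d-1\}$.

\subsection{A criterion for an arbitrary profile}

\begin{theorem}\label{th:criterion}
For any profile, any $a_0<\dots<a_d$ and any type $\sigma$, the frequency map is injective on $\Lambda_\sigma$ if and only if
\begin{itemize}
\item[(i)] none of the twists $\tau_1,\dots,\tau_{d-1}$ takes both signs on $\Lambda_\sigma$; and
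\item[(ii)] there is no segment $[t,t']\subset\Lambda_\sigma$, $t\ne t'$, on which all the products $(t'_m-t_m)\tau_m$ vanish.
\end{itemize}
In particular, a frequency map which is non-degenerate on $\Lambda_\sigma$ is injective there.
\end{theorem}

\begin{proof}
Sufficiency and the last statement follow from Lemma \ref{lem:global}. Suppose that $F$ is injective. Then (ii) holds, since $F$ would be constant on such a segment. Put $n=d-1$. For $n=1$, condition (i) says that an injective function on an interval is monotone, so let $n\ge2$.

By invariance of domain, $F$ is a homeomorphism onto a connected open set. Its local degree is constant, so by Lemma \ref{lem:global}(a) the product $\tau_1\cdots\tau_n$ does not take both signs. By Sard's theorem, this product is non-zero on a dense set.

Let $Z$ be the set where at least two twists vanish. There $\operatorname{rank}DF\le n-2$. We use the following form of Sard's theorem \cite[3.4.3]{Fe}: for a $C^k$ map on an open subset of $\R^n$ and $0\le r<n$, the image of the set where the rank is at most $r$ has zero Hausdorff measure of dimension $r+(n-r)/k$. With $r=n-2$ and $k=2$, we find that the relatively closed set $F(Z)$ has zero $(n-1)$-dimensional measure. Almost all lines of any given direction miss such a set, so its complement in any ball contained in $F(\Lambda_\sigma)$ is dense and connected. It follows that $\Lambda_\sigma\setminus Z$ is dense and connected.

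Near a point of $\Lambda_\sigma\setminus Z$, some $n-1$ twists are non-zero and keep their signs. The remaining one then does not take both signs, and it is non-zero on a dense set. So each twist has a well-defined sign near every point of $\Lambda_\sigma\setminus Z$. This sign is locally constant, hence constant, and (i) follows by density.
\end{proof}

\subsection{Monotone profiles}

Let $H$ be the kinetic energy of \eqref{eq:metric}, and let $I_j=\oint p_j\,d\lambda_j$ be the actions.

\begin{theorem}\label{th:main}
Let $d\ge2$ and let $\psi$ be admissible. For every type $\sigma$, the frequency map is a diffeomorphism of $\Lambda_\sigma$ onto its image. If $\psi$ is non-decreasing, then in addition:
\begin{itemize}
\item[(a)] Let $t,t'\in\Lambda_\sigma$. If for each $k$ either $t'_k\le t_k$ or $\ell_k(t')\le\ell_k(t)$, then $t'\le t$.
\item[(b)] The Hessian of $H(I)$, restricted to the tangent space of the energy level, is non-degenerate. Its number of negative squares is the number of $k$ with $\alpha_k<a_k$.
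\end{itemize}
\end{theorem}

\begin{proof}
An admissible profile is non-constant on $E_0$ or on $E_{d-1}$. By Lemma \ref{lem:twist}, all twists are positive if $\psi$ is non-decreasing, and negative if it is non-increasing. Lemma \ref{lem:global}(c) gives the first statement, and Lemma \ref{lem:global}(b) gives (a).

For (b), put $U_k=U/(x-\alpha_k)$. On the level $H=1/2$, formulas \eqref{eq:sep} and \eqref{eq:diff} give
$$
I_j=L_j(U),\qquad \partial I_j/\partial\alpha_k=-\tfrac12L_j(U_k).
$$
The actions are proportional to the speed, and $U,U_1,\dots,U_{d-1}$ is a basis of $\Pol$. So the actions are local coordinates on the set of invariant tori. By \eqref{eq:freq}, $\sum\nu_jI_j=1=2H$, and $\sum\nu_j\,dI_j=0$ along the level. As $H$ is homogeneous of degree two, $\nu_j=\partial H/\partial I_j$. The restricted Hessian is therefore $\sum_j d\nu_j\,dI_j$. Since $U_k(\alpha_m)=0$ for $k\ne m$, and $U'(\alpha_m)$ has the sign $(-1)^{d-1-m}$, formula \eqref{eq:var} gives
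$$
\sum_jd\nu_j\,dI_j=\frac12\sum_m\kappa_mU'(\alpha_m)\,d\alpha_m^2=\frac12\sum_m\sigma_m\tau_m|U'(\alpha_m)|\,d\alpha_m^2 ,
$$
where $\kappa_m$ is the value of $\kappa$ at the endpoint $\alpha_m$.
\end{proof}

That branch points diagonalize such variations is familiar from Whitham theory \cite{FFM}. The signs are what Lemma \ref{lem:twist} adds.

\begin{corollary}
In Examples \ref{ex:profiles}(a)--(c), and in particular for geodesics on an ellipsoid of any dimension, the frequency map is everywhere non-degenerate. Non-degenerate caustics of a closed trajectory are determined by their type and the winding numbers. More generally, they are determined by the type together with, for each $k$, one of the two numbers $\alpha_k$ and $m_{k-1}/m_k$.
\end{corollary}

\subsection{Necessity of monotonicity}

\begin{theorem}\label{th:sharp}
Let $d\ge3$, and let $\psi$ be a profile on $[a_0,a_d]$. The following are equivalent:
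\begin{itemize}
\item[(a)] $\psi$ is admissible;
\item[(b)] for all $a_1,\dots,a_{d-1}$, the frequency map is non-degenerate on each $\Lambda_\sigma$;
\item[(c)] for all $a_1,\dots,a_{d-1}$, the frequency map is injective on each $\Lambda_\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorems \ref{th:main} and \ref{th:criterion} give (a)$\Rightarrow$(b)$\Rightarrow$(c). Suppose that (a) fails.

If $\psi$ is constant near $a_0$ and also near $a_d$, place $E_0,\dots,E_{d-2}$ near $a_0$ and $E_{d-1}$ near $a_d$. By \eqref{eq:twist}, all twists vanish on an open set, so (c) fails.

Otherwise $\psi$ is not monotone, and there are interior points $x_\pm$ with $\pm\psi'(x_\pm)>0$. Put $\xi_0=a_0$ and fix points $\max\{x_+,x_-\}<\xi_2<\dots<\xi_{d-1}=a_d$. For small $\delta$, choose intervals $E_i\subset[a_0,a_d]$ of length $\delta$ containing $\xi_i$, $i\ne1$, and consider the two choices $E_1=[x_\pm,x_\pm+\delta]$. Set $a_1=b_1$ and $a_k=b_{2k}$ for $2\le k\le d-1$. Both ends of $E_1$ are then parameters of caustics. So the two choices are points of the same set $\Lambda_\sigma$, with $\sigma=(+,-,\dots,-)$.

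We estimate \eqref{eq:twist} at $b=\alpha_1=x_\pm$ as $\delta\to0$. The intervals stay apart, so $|e_i|$ on $E_i$, and $|N|$ on $E_1$, lie between positive constants. Since $\nu_iL_i(e_i)=1$, the same is true of the numbers
$$
\nu_i\int_{E_i}\frac{\psi}{|y|}\,dx .
$$
For $i\ne1$, the constant $\psi(z_i)$ can be omitted from \eqref{eq:twist} because of \eqref{eq:N}, and $N/(x-b)=O(\delta)$ on $E_i$. So these terms are $O(\delta)$. On $E_1$ we have $N/y>0$ and
$$
\frac{\psi(x)-\psi(b)}{x-b}=\psi(x)\Big(\frac{\psi'(x_\pm)}{\psi(x_\pm)}+O(\delta)\Big).
$$
The term $i=1$ thus has the sign $\pm$ and stays away from zero. For small $\delta$, the twist $\tau_1$ takes both signs on $\Lambda_\sigma$, and (c) fails by Theorem \ref{th:criterion}.
\end{proof}

\begin{example}
Injectivity can fail for a billiard on an ellipsoid bounded by a confocal quadric. In Example \ref{ex:profiles}(d), the derivative of $\psi^2$ is $1-a_d(a_d-\beta)/(a_d-x)^2$. It decreases on $[a_0,\beta]$ and is negative at $\beta$. So, for $d\ge3$, the frequency map of this cap is injective for all types and all intermediate semi-axes if and only if $\beta\le2a_0-a_0^2/a_d$.
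\end{example}

The restriction on the dimension in Theorem \ref{th:sharp} is needed.

\begin{proposition}
For $d=2$ there is a non-monotone profile with the properties (b) and (c) of Theorem \ref{th:sharp}.
\end{proposition}

\begin{proof}
On $[a_0,a_2]=[-1,1]$ take $\psi(x)=2+x-\delta\phi(x/\delta)$, where $\phi$ is smooth, odd, compactly supported, and $\phi'(0)>1$. We show that, for small $\delta$, both integrals in \eqref{eq:twist} are positive for all $b_1<b_2$. Since $\psi(-x)=4-\psi(x)$, it suffices to treat $b=b_1$. With $z=z_1$, the integrals are
$$
\int_{E_i}\frac{\psi(x)-\psi(z_i)}{x-z_i}\,d\mu_i,
\qquad d\mu_0=\frac{z-x}{|y|}\,dx,\qquad d\mu_1=\frac{(x-z)^2}{(x-b)|y|}\,dx .
$$
All constants below are independent of $\delta,b_1,b_2$. The difference quotient is bounded, and it is at least $1/2$ unless both $x$ and $z_i$ lie in $D=[-C\delta,C\delta]$. If $z_i\in D$, then $\mu_i(E_i\setminus D)$ is bounded below by a positive constant. So it is enough to prove that $\mu_i(E_i\cap D)=O(\sqrt\delta)$ when $z_i\in D$.

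Let $i=0$, so $b\in D$, and put $t=b_2-b$. For $t<1/4$, condition \eqref{eq:N} gives
$$
z-b=\int_{E_1}\frac{dx}{|y|}\Big/\int_{E_1}\frac{dx}{(x-b)|y|}=O\big(t\log(1/t)\big).
$$
Thus $z-b=O(\sqrt t)$ for all $t$. With $u=b-x$, the density of $\mu_0$ on $D$ is $O\big((u+\sqrt t)/\sqrt{u(u+t)}\big)=O(u^{-1/2})$, which suffices.

Let $i=1$, so $z\in D$, and put $v=z-b_2$. To the right of $z$, the density of $\mu_1$ is bounded on $D$. To the left of $z$, we have $z-x\le\min\{2C\delta,v\}$ on $E_1\cap D$, and by \eqref{eq:N}
$$
\int_{b_2}^z\frac{z-x}{(x-b)|y|}\,dx=\int_z^1\frac{x-z}{(x-b)|y|}\,dx
\le\int_z^1\frac{dx}{(x-b_2)\sqrt{1-x^2}}=O(1+|\log v|).
$$
The product of these two bounds is $O(\sqrt\delta)$.
\end{proof}

\subsection{The image of the frequency map}

The next theorem shows that the type cannot be dropped from Theorem \ref{th:main}. It also shows that, when $a_1,\dots,a_{d-1}$ are free, Theorem \ref{th:winding} gives all restrictions on the ratios of the frequencies.

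\begin{theorem}\label{th:image}
Let $\psi$ be strictly increasing.
\begin{itemize}
\item[(a)] If $t^*\in\Lambda_\sigma$ and $0<v\le F(t^*)$, then $v\in F(\Lambda_\sigma)$.
\item[(b)] For each $\sigma$, the union of the sets $F(\Lambda_\sigma)$ over all $a_1,\dots,a_{d-1}$ is
$$
\big\{v>0:\ \psi(a_0)\,e^{v_1+\dots+v_{d-1}}<\psi(a_d)\big\}.
$$
\item[(c)] For fixed $a_0,\dots,a_d$, each value of $F$ is taken by at most $2^{d-1}$ sets of caustics. Every sufficiently small $v>0$ is taken by exactly $2^{d-1}$ of them.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Follow the segment from $F(t^*)$ to $v$, and suppose that it has a first point outside the open set $F(\Lambda_\sigma)$. By Theorem \ref{th:main}(a), the preimage $t$ decreases as we approach that point. So it tends to a limit $t^0$ with $0\le t^0\le t^*$. Since $t^0\notin\Lambda_\sigma$, we have $t^0_k=0$ for some $k$.

We apply \eqref{eq:freq} to $U_k=U/(x-\alpha_k)$. On the intervals $E_j$,
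$$
\frac{U_k\psi}{y}=\frac{\operatorname{sign}(x-\alpha_k)\,h_t(x)}{\sqrt{(x-a_k)(x-\alpha_k)}},
\qquad h_t(x)=\psi(x)\Big(\frac{|U_k(x)|}{\prod_{i\ne k}|x-a_i|}\Big)^{1/2}.
$$
The functions $h_t$ have a common integrable majorant. The intervals grow as $t$ decreases, so the $\alpha_i$, $i\ne k$, stay away from $a_k$. Hence $h_t(x)$ tends to some $h>0$ as $(t,x)\to(t^0,a_k)$. It follows that $L_k(U_k)$ and $-L_{k-1}(U_k)$ both equal $(h+o(1))\log(1/t_k)$, while the other $L_j(U_k)$ stay bounded. The ratios of the frequencies are bounded along the segment, so $\sum\nu_jL_j(U_k)=0$ forces $\ell_k\to0$. This contradicts $\ell_k\ge v_k>0$.

(b) One inclusion is Theorem \ref{th:winding}. Given $v$ in the stated set, choose $a_0=\xi_0<\dots<\xi_{d-1}=a_d$ with $\psi(\xi_k)>e^{v_k}\psi(\xi_{k-1})$. Take intervals $E_j\subset[a_0,a_d]$ containing $\xi_j$, so short that $\psi(b_{2k})>e^{v_k}\psi(b_{2k-1})$. Label the ends of each bounded gap as $a_k$ and $\alpha_k$ according to $\sigma$. At this point $F>v$ by Theorem \ref{th:winding}, and (a) applies.

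(c) Each type contributes at most one preimage. By (a), each type contributes one when $v$ is small.
\end{proof}

\section{Further billiards within quadrics}\label{sec:further}

\subsection{Several reflecting quadrics}

In Example \ref{ex:profiles}(a), choose $\beta_0=0$ and $\beta_j\in[a_j,a_{j+1})$ for $1\le j\le d-1$. The domain $\Omega=\{\lambda_j\ge\beta_j\text{ for all }j\}$ is bounded by the ellipsoid and by up to $d-1$ confocal hyperboloids. The caustics of type $\sigma$ of the billiard in $\Omega$ range over the convex set $\Lambda_\sigma\cap\{b_{2j+1}>\beta_j\text{ for all }j\}$.

\begin{theorem}
The frequency map of the billiard in $\Omega$ is injective for each type of caustics.
\end{theorem}

\begin{proof}
Now $\lambda_j$ oscillates in $E_j\cap[\beta_j,\infty)$. So \eqref{eq:freq} holds with the weight which equals $\sqrt x$ on $[\beta_j,a_{j+1})$ and zero on $(a_j,\beta_j)$. This weight is non-decreasing inside each $E_j$ and non-constant on $E_0$. The frequencies are continuous in the caustics, by dominated convergence after an affine change of each $E_j$ to $[0,1]$.

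Along a segment in the parameter set, the moving endpoints meet the points $\beta_j$ finitely many times. At all other times their twists are defined, and they are positive by Lemma \ref{lem:twist}. So the function $\ell_S$ from the proof of Lemma \ref{lem:global}(b) is continuous along the segment and has a positive derivative off a finite set. The two ends of the segment therefore have different images.
\end{proof}

\subsection{An elastic force}

Add the potential $\gamma|\mathbf x|^2/2$, $\gamma\ne0$, to Example \ref{ex:profiles}(a) or (b). The resulting systems are classically integrable, see \cite{Fd}. Since $|\mathbf x|^2=\mathrm{const}-\sum\lambda_j$, equation \eqref{eq:sep} holds with $U=\gamma\prod_{k\in J}(x-\alpha_k)$ of degree $d$. Here $J=\{1,\dots,d-1\}\cup\{r\}$. The alternation of signs shows that the additional root satisfies $\alpha_r\le\lambda_0$ if $\gamma>0$, in which case we set $r=0$. If $\gamma<0$, then $\alpha_r\ge\lambda_{d-1}$, and we set $r=d$. The energy now varies with the caustics.

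Assume that $AU$ has simple roots. One of $a_r,\alpha_r$ is then an extreme endpoint of the intervals $E_j$. The other one, denoted by $c$, lies inside $G_r$. For the billiard, $c\ne0$ means precisely that the trajectory reaches the boundary. For the motion on the ellipsoid, it excludes only $\alpha_0=0$.

\begin{theorem}
On each connected component of the set where $AU$ has simple roots and $c\ne0$, the map $(\alpha_k)_{k\in J}\mapsto(\nu_0,\dots,\nu_{d-1})$ is a diffeomorphism onto its image.
\end{theorem}

\begin{proof}
The components are given by strict linear inequalities, so they are convex. We have $AU=\gamma(x-c)\prod(x-b_i)$. Thus \eqref{eq:motion} and \eqref{eq:freq} hold with
$$
w^2=\frac{x}{\gamma(x-c)} .
$$
For $c\ne0$ this weight is strictly monotone on $[b_0,b_{2d-1}]$. By Lemma \ref{lem:twist}, the twist at every moving endpoint is non-zero.

It remains to consider the parameter $\alpha_r$ when it equals $c$. We have $\partial_cL_j(q)=\frac12L_j(q/(x-c))$. The proof of Lemma \ref{lem:var} gives $\partial_c\ell_k=\kappa q_k(c)$, where
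$$
\kappa\,q(c)=\frac12\sum_j\nu_jL_j\Big(\frac{q}{x-c}\Big),\qquad q\in\Pol .
$$
For $q=\prod_{k=1}^{d-1}(x-a_k)$, we have $q/y>0$ inside all the intervals, so $\kappa\ne0$. By \eqref{eq:signq}, the numbers $q_k(c)$, $k\ne r$, are non-zero and of the same sign. Hence Lemma \ref{lem:global}(c) applies. Finally, $(\ell_k)_{k\in J}$ is an invertible linear function of $(\log\nu_0,\dots,\log\nu_{d-1})$.
\end{proof}

\section{Examples in dimension three}\label{sec:three}

For the billiard within an ellipsoid in $\R^3$, Corollary \ref{cor:winding} and Theorem \ref{th:main}(b) give the following table. Here E stands for an ellipsoid, and H1, H2 for hyperboloids of one and two sheets.

\begin{center}
\begin{tabular}{c|c|c|c|c}
caustics & $\sigma$ & $(m_0/m_1)^2$ exceeds & $(m_1/m_2)^2$ exceeds & restricted Hessian\\ \hline
E, H1 & $(-,-)$ & $a_1/\alpha_1$ & $a_2/\alpha_2$ & negative definite\\
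E, H2 & $(-,+)$ & $a_1/\alpha_1$ & $\alpha_2/a_2$ & indefinite\\
H1, H1 & $(+,-)$ & $\alpha_1/a_1$ & $a_2/\alpha_2$ & indefinite\\
H1, H2 & $(+,+)$ & $\alpha_1/a_1$ & $\alpha_2/a_2$ & positive definite
\end{tabular}
\end{center}

\begin{example}
Among the winding numbers listed in \cite{DR} for the type H1, H1 are $(6,3,2)$, $(4,3,2)$ and $(6,5,4)$. Their ratios are ordered:
$$
(2,\tfrac32)\ge(\tfrac43,\tfrac32)\ge(\tfrac65,\tfrac54).
$$
In each case $m_0$ and $m_2$ are even, so every coordinate plane is crossed an even number of times, and these ratios do give closed trajectories with these winding numbers. By Theorem \ref{th:image}(a), an ellipsoid which carries one of the three families also carries those that follow it. By Theorem \ref{th:main}(a), the intervals $[\alpha_1,\alpha_2]$ of the families are nested, each being contained in the next.
\end{example}

\end{document}
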